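\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{The sharp phase transition of the Uniform Random Walk on loop processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put loops of weight $\sigma$ on a Bernoulli set of vertices of a nonamenable unimodular transitive graph. Abert, Arras and Kim proved that the \emph{Uniform Random Walk} (URW) exists when $\sigma$ is below the spectral gap, and asked whether it can fail to exist for larger $\sigma$ on the regular tree.

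We determine the whole phase diagram. There is a critical value $\sigma_c$ such that for $\sigma\le\sigma_c$ the URW exists and has a finite stationary measure, while for $\sigma>\sigma_c$ it almost surely does not exist. The critical value is finite when the density of loops is small and infinite when it is large.

On random regular graphs, the Maximal Entropy Random Walk (MERW) converges to the URW for $\sigma\le\sigma_c$ and localizes for $\sigma>\sigma_c$. For arbitrary loops on expanders we prove convergence under an optimal spectral condition. On $\mathbb{Z}^k$, the URW exists for no $\sigma>0$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected, simple, $d$-regular graph with adjacency operator $A$, let $\omega\subseteq V(G)$ and let $\sigma>0$. Attaching a loop of weight $\sigma$ to each vertex of $\omega$ gives the weighted graph $G+\sigma V_\omega$. Its adjacency operator is $H=A+\sigma V_\omega$, where $V_\omega$ multiplies by the indicator $\omega_x$. Our goal is to find all $\sigma$ for which a long walk on this graph, chosen proportionally to its weight, has a weak limit. The following notion is due to Abert, Arras and Kim \cite{AAK}.

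\begin{definition}
Let $W_n=H^n\one$. The \emph{Uniform Random Walk} (URW) on $G+\sigma V_\omega$ exists if all the limits
\[
u_{xy}=\lim_{n\to\infty}\frac{H_{xy}W_{n-1}(y)}{W_n(x)}
\]
exist. It is then the Markov chain with kernel $(u_{xy})$.
\end{definition}

On a finite graph this is the Maximal Entropy Random Walk (MERW) \cite{BDLW}, the Doob transform of the Perron eigenvector. The central results of \cite{AAK}, Theorems 2 and 4 there, concern small $\sigma$. If $\sigma$ is less than the spectral gap of the unperturbed graphing, then the URW exists, and it is the Benjamini--Schramm limit of the MERWs along expander sequences. For i.i.d.\ loops on a transitive graph, the range of existence obtained is $\sigma<d-r$, where $r=\|A\|_{\ell^2(G)}$. Question 1 of \cite{AAK} asks whether the URW can fail to exist for i.i.d.\ loops on the regular tree $T_d$, and whether it has a finite stationary measure when it exists.

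We answer both parts, for all nonamenable unimodular transitive graphs. For a unimodular random rooted looped graph $(G,\omega,o)$, let $\lH$ be the $L^2$ space of its law. This is the graphing Hilbert space; its elements are the isomorphism invariant functions $f(\omega,x)$ with $\E f(\omega,o)^2<\infty$. Let $\rho=\rho(\sigma)$ be the norm of $H$ on $\lH$.

\begin{mtheorem}\label{thm:main}
Let $G$ be a nonamenable unimodular vertex transitive graph, let $\omega$ be i.i.d.\ of density $0<p<1$, and put
\[
\sigma_c=\sup\{\sigma\ge0:\ \rho(\sigma)>r+\sigma\}\in(0,\infty].
\]
\begin{enumerate}
\item[1)] If $\sigma\le\sigma_c$, then the URW on $G+\sigma V_\omega$ exists a.s. It is the Doob transform of a positive eigenfunction $F\in\lH$, and $F^2\,d\Prob$ is a finite stationary measure.
\item[2)] If $\sigma>\sigma_c$, then a.s.\ the URW on $G+\sigma V_\omega$ does not exist.
\end{enumerate}
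\end{mtheorem}

Thus there is no phase in which the URW exists without a finite stationary measure, unlike on the canopy tree \cite[Theorem 5]{AAK}. Note also that the critical point belongs to the delocalized phase. For $\sigma<\sigma_c$ the eigenvalue $\rho$ is isolated, so the characterization of the URW as the unique entropy maximizer in \cite[Theorem 3]{AAK} applies throughout this range.

We can locate $\sigma_c$ rather precisely. Let $g=\sum_{n\ge0}r^{-n-1}A^n(o,o)$. This is finite on every nonamenable transitive graph \cite[Theorem 7.8]{Woess}. We read $c/0$ as $\infty$.

\begin{mtheorem}\label{thm:bounds}
In the setting of Theorem \ref{thm:main},
\[
\frac{d-r}{(1-pd/r)_+}\ \le\ \sigma_c\ \le\ \frac{d-r}{\bigl(1-p-p(d-r)g\bigr)_+}.
\]
\end{mtheorem}

So $\sigma_c>d-r$ for every $p$, and $\sigma_c\to d-r$ as $p\to0$. For $p\ge r/d$ the URW exists for all $\sigma$. On $T_d$ we have $r=2\sqrt{d-1}$ and $g=\sqrt{d-1}/(d-2)$, so $\sigma_c<\infty$ whenever $p<(1+\sqrt{d-1})/d$. For instance, on $T_3$ with $p=1/2$ we get $0.365\le\sigma_c\le0.454$, while $d-r=0.171\ldots$.

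We turn to finite graphs, where the loops may be arbitrary.

\begin{mtheorem}\label{thm:expander}
Let $G_n$ be finite $d$-regular graphs and let $\theta=\limsup\lambda_2(G_n)$. Let $\omega_n\subseteq V(G_n)$, and assume that $(G_n,\omega_n)$ Benjamini--Schramm converges to $(G,\omega,o)$. If $\rho(\sigma)>\theta+\sigma$, then the URW on $G+\sigma V_\omega$ exists a.s., and
\[
\mathrm{MERW}(G_n+\sigma V_{\omega_n})\to\mathrm{URW}(G+\sigma V_\omega)
\]
in the Benjamini--Schramm sense. The condition holds whenever $(1-p)\sigma<d-\theta$, where $p=\Prob(o\in\omega)$.
\end{mtheorem}

The hypothesis in \cite[Theorem 2]{AAK} is $\sigma<d-\theta$. Ours cannot be weakened to $\rho(\sigma)\ge\theta+\sigma$: for i.i.d.\ loops on random regular graphs with $\sigma>\sigma_c$, equality holds and the limit has no URW. For this model we cover every $\sigma$, including the critical one.

\begin{mtheorem}\label{thm:rrg}
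Let $d\ge3$, let $G_N$ be a uniform random $d$-regular graph on $N$ vertices, and let $\omega_N$ be i.i.d.\ of density $0<p<1$. Let $\sigma_c$ be the critical value of $T_d$. The following hold in probability.
\begin{enumerate}
\item[1)] If $\sigma\le\sigma_c$, then $\mathrm{MERW}(G_N+\sigma V_{\omega_N})$ Benjamini--Schramm converges to $\mathrm{URW}(T_d+\sigma V_\omega)$, and every set of $o(N)$ vertices has stationary measure $o(1)$.
\item[2)] If $\sigma>\sigma_c$, then some set of $o(N)$ vertices has stationary measure $1-o(1)$.
\end{enumerate}
\end{mtheorem}

A transition of this kind was found by Biroli, Semerjian and Tarzia \cite{BST}, with the non-rigorous cavity method, for the Anderson model with uniform potential. There an isolated, delocalized extreme eigenvalue meets the edge of the spectrum at a critical disorder.

The main difficulty is part 2) of Theorem \ref{thm:main}. If the URW exists, nonamenability lets us integrate it to a measurable eigenfunction $F$, which a priori has only a tiny moment. We show that biasing the law of $\omega$ by $F$, with a cutoff, does no more than plant loops along a single trajectory. This gains almost one moment of $F$ each time it is used. After two rounds $F\in\lH$, which is impossible for $\sigma>\sigma_c$.

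Several ingredients come from elsewhere. Planting is the size-biasing idea of Lyons, Pemantle and Peres \cite{LPP}, and the conclusion is analogous to the non-endogeny of heavy tailed fixed points of the smoothing transform \cite{ABM}. Here Harris' inequality takes the place of the independence available on trees. The weights in Lemma \ref{lem:cavity} adapt a device of Foss and Korshunov \cite{FK}. The differential inequality in Lemma \ref{lem:open} is of Aizenman--Newman type \cite{AN}. The critical case of Theorem \ref{thm:rrg} uses the sampling idea of Spielman and Srivastava \cite{SS}.

\medskip
\noindent\textbf{Remark.} It is announced in \cite{AAK} that the URW does not exist for i.i.d.\ loops on $\mathbb{Z}$, and the case of $\mathbb{Z}^k$, $k\ge2$, is left open. (For other notions of MERW on $\mathbb{Z}$ with loops, see \cite{DGO}.) A short separate argument settles it.

\begin{mtheorem}\label{thm:poly}
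Let $G$ be an infinite vertex transitive graph of polynomial growth. For all $\sigma>0$ and i.i.d.\ $\omega$ of density $0<p<1$, the URW on $G+\sigma V_\omega$ a.s.\ does not exist.
\end{mtheorem}

Our methods do not reach the remaining amenable graphs.

\begin{question}
Does Theorem \ref{thm:poly} hold for every infinite amenable transitive graph?
\end{question}

Section 2 collects basic facts. Section 3 studies $\sigma_c$ and the delocalized phase. Section 4 proves the two non-existence results, and Section 5 treats finite graphs.

\section{Preliminaries}

We write $|x|$ for the distance from $o$, $B_k$ for the ball of radius $k$ around $o$, and $D=d+\sigma$. A walk $\gamma$ has length $|\gamma|$, range $\ran\gamma$ and weight $a(\gamma)$, the product of the entries of $H$ along it. Since $d\le H\one\le D$ and $W_n(y)\le W_{n+1}(x)$ for $x\sim y$,
\begin{equation}\label{eq:harnack}
dW_n(x)\le W_{n+1}(x)\le DW_n(x),\qquad W_n(y)\le DW_n(x)\quad(x\sim y).
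\end{equation}
Let $S\subseteq\omega$ be finite, and let primes refer to $\omega\setminus S$. Splitting a walk at its last loop in $S$ gives
\begin{equation}\label{eq:last}
W_n(y)=W'_n(y)+\sigma\sum_{x\in S}\ \sum_{k+m=n-1}H^k(y,x)\,W'_m(x).
\end{equation}

By the Mass Transport Principle, $A$ and $H$ are self-adjoint on $\lH$. We have $H\ge-d$ and $\langle\one,H\one\rangle=d+\sigma p$. Hence $\rho$ is the top of the spectrum and $\rho\ge d+\sigma p$. Local functions, those that depend on a ball of fixed radius, are dense in $\lH$.

\begin{lemma}\label{lem:eigen}
Assume that $A\le\theta<d$ on $\one^\perp\subseteq\lH$. If $\rho>\theta+\sigma$, then $\rho$ is an isolated eigenvalue of $H$. Whenever $\rho$ is an eigenvalue, its eigenspace is spanned by a unit vector $F>0$, and $\rho^{-n}W_n\to\langle F,\one\rangle F$ a.s. In this case the URW exists a.s., it has kernel $H_{xy}F(y)/(\rho F(x))$, and $F^2\,d\Prob$ is stationary.
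\end{lemma}

\begin{proof}
We have $H\le\theta+\sigma$ as a form on $\one^\perp$. So the spectral subspace of $(\theta+\sigma,\infty)$ has dimension at most one, which gives the first claim.

The indicator of a rerooting invariant event satisfies $Af=df$, so such events are trivial. If $Hf=\rho f$, then $|f|$ also maximizes the Rayleigh quotient, so $Hf_\pm=\rho f_\pm$. The zero set of a nonnegative eigenfunction is invariant. Hence $f$ has a constant strict sign, and $\rho$ is simple.

If $\rho=d$, then $p=0$, $F=\one$ and $W_n=d^n$. Otherwise $-\rho$ is not in the spectrum. The operator $Uf=H(Ff)/(\rho F)$ is a self-adjoint Markov operator on $L^2(F^2d\Prob)$, and $\rho^{-n}W_n=F\,U^n(1/F)$, where $1/F\in L^2(F^2d\Prob)$. Rota's theorem \cite{Rota} says that for such an operator $U^{2n}f$ converges a.s.\ for every $f\in L^2$. The spectral theorem identifies the limit as the constant $\langle F,\one\rangle$. Applying $U$ once more handles odd times.
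\end{proof}

From here to the end of Section 4, $G$ is infinite, transitive and unimodular, $\omega$ is i.i.d.\ with $0<p<1$, and
\[
\lambda=r+\sigma .
\]
Invariant events are trivial, so the URW exists with probability $0$ or $1$. Changing $\omega$ on a fixed finite set preserves null events.

A local $f\in\one^\perp$ has finitely supported correlations, so
\[
\langle f,A^nf\rangle=\sum_xA^n(o,x)\,\E[f(o)f(x)]=O(r^n).
\]
This gives the well-known bound (see \cite{LN})
\begin{equation}\label{eq:gap}
\|A|_{\one^\perp}\|\le r .
\end{equation}
Since $\omega$ contains arbitrarily large balls, $\|H\|_{\ell^2(G)}=\lambda$ a.s. Hence $\limsup W_n(o)^{1/n}\ge\lambda$ a.s. As $\E W_n(o)\le\rho^n$, this also shows $\rho\ge\lambda$.

For nonamenable $G$, the entrywise bound $H\le A+\sigma I$ controls the Green function:
\begin{equation}\label{eq:green}
\Gamma_\omega(x,y):=\sum_{n\ge0}\lambda^{-n-1}H^n(x,y)\le\sum_{n\ge0}r^{-n-1}A^n(x,y)\le g.
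\end{equation}
The last step holds because $(z-A)^{-1}$ is positive definite for $z>r$.

\begin{lemma}\label{lem:ratio}
Suppose that the URW exists a.s.\ and $\limsup W_n(o)^{1/n}\le\lambda$ a.s. Then a.s., for all $x,y$, we have $W_{n+1}(x)/W_n(x)\to\lambda$, and $W_n(y)/W_n(x)$ has a positive finite limit.
\end{lemma}

\begin{proof}
At a vertex $z\in\omega$, the existence of $u_{zz}$ means that $W_{n+1}(z)/W_n(z)$ converges. All the ratios in question are bounded away from $0$ and $\infty$ by \eqref{eq:harnack}. So the existence of the $u_{xy}$ propagates convergence along edges. The limit of $W_{n+1}/W_n$ is the growth rate, which is $\lambda$.
\end{proof}

\section{The critical value and the delocalized phase}

Here $G$ is nonamenable. We establish part 1) of Theorem \ref{thm:main} and Theorem \ref{thm:bounds} by studying
\[
h_N=\sum_{n=0}^N\lambda^{-n-1}W_n,\qquad \chi_N=\E h_N(o),\qquad\chi(p,\sigma)=\lim_{N}\chi_N\in(0,\infty].
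\]
Let $h^1$ and $h^0$ be the values of $h_N(o)$ when $\omega_o$ is set to $1$ and to $0$, and put $C_1=(1+\sigma g)^2/(1-p)$.

\begin{lemma}\label{lem:flip}
For every $N$,
\[
\|h_N\|^2\le\E(h^1)^2\le C_1\langle h_N,(1-V_\omega)h_N\rangle\le C_1D\sigma^{-1}\chi_N^2 .
\]
\end{lemma}

\begin{proof}
Let the superscripts $x,1$ and $x,0$ indicate the value given to $\omega_x$, and let $\Gamma_N$ be the sum in \eqref{eq:green} cut at $n=N$. By \eqref{eq:last},
\begin{equation}\label{eq:flip}
0\le h_N^{x,1}(y)-h_N^{x,0}(y)\le\sigma\,\Gamma_N^{x,1}(y,x)\,h_N^{x,0}(x).
\end{equation}
With $x=y=o$, this gives $h^0\le h^1\le(1+\sigma g)h^0$. Since $\langle h_N,(1-V_\omega)h_N\rangle=(1-p)\E(h^0)^2$, the first two inequalities follow.

Pointwise, $(\lambda-H)h_N\le1$. Therefore
\begin{equation}\label{eq:energy}
\langle h_N,(r-A)h_N\rangle+\sigma\langle h_N,(1-V_\omega)h_N\rangle\le\chi_N .
\end{equation}
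By \eqref{eq:gap}, the first term is at least $-(d-r)\chi_N^2$. Also $\chi_N\le\lambda\chi_N^2$, because $\chi_N\ge1/\lambda$. As $\lambda+d-r=D$, we get the last inequality.
\end{proof}

Summing over the loops taken at each visit to a vertex, and then averaging over $\omega$, we obtain
\begin{equation}\label{eq:skeleton}
\chi(p,\sigma)=\sum_\gamma r^{-|\gamma|-1}\prod_{x\in\ran\gamma}\zeta_{p,\sigma}(\ell_x),\qquad\zeta_{p,\sigma}(\ell)=p+(1-p)\Bigl(\frac r{r+\sigma}\Bigr)^{\ell}.
\end{equation}
Here $\gamma$ runs over the walks from $o$ in $G$ itself, and $\ell_x$ is the number of visits of $\gamma$ to $x$.

\begin{lemma}\label{lem:open}
If $\chi(p,\sigma)<\infty$, then $\chi(p,\sigma')<\infty$ for some $\sigma'<\sigma$. Moreover, for some $\delta>0$ the variable
\[
Y(\omega)=\sum_\gamma a(\gamma)\lambda^{-|\gamma|-1}e^{\delta|\ran\gamma|}
\]
is integrable, where the sum is over all walks from $o$ in $G+\sigma V_\omega$.
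\end{lemma}

\begin{proof}
The quantity $\chi_N$ is a polynomial in $p$. Russo's formula, \eqref{eq:flip}, the Mass Transport Principle and Lemma \ref{lem:flip} give
\[
\frac{d\chi_N}{dp}\le\sigma\sum_x\E\bigl[\Gamma_N^{x,1}(o,x)h_N^{x,0}(x)\bigr]=\sigma\,\E[h^1h^0]\le C_1D\chi_N^2 .
\]
So $1/\chi_N$ is locally Lipschitz in $p$, uniformly in $N$. Hence $\chi(p',\sigma)<\infty$ for some $p'>p$.

For all $\ell\ge1$ we have $\zeta_{p',\sigma}(\ell)-\zeta_{p,\sigma}(\ell)\ge(p'-p)\sigma/\lambda$. Also $\zeta_{p,\sigma'}\to\zeta_{p,\sigma}$ uniformly in $\ell$ as $\sigma'\to\sigma$. Thus $\zeta_{p,\sigma'}\le\zeta_{p',\sigma}$ for $\sigma'$ near $\sigma$, and $e^\delta\zeta_{p,\sigma}\le\zeta_{p',\sigma}$ for small $\delta$. By \eqref{eq:skeleton}, both $\chi(p,\sigma')$ and $\E Y$ are then at most $\chi(p',\sigma)$.
\end{proof}

\begin{proposition}\label{prop:chi}
We have $\chi=\infty$ if and only if $\sigma\le\sigma_c$. In this case $\rho$ is an eigenvalue of $H$ on $\lH$.
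\end{proposition}

\begin{proof}
The number $\rho(\sigma)-\sigma$ is the top of the spectrum of $A-\sigma(1-V_\omega)$. It is continuous and nonincreasing in $\sigma$, and equals $d>r$ at $\sigma=0$. So $\sigma_c>0$, and $\rho>\lambda$ exactly when $\sigma<\sigma_c$.

\textbf{Case 1 ($\sigma<\sigma_c$).} By \eqref{eq:gap} and Lemma \ref{lem:eigen}, $\rho$ is an eigenvalue and $\E W_{2n}(o)\ge\langle F,\one\rangle^2\rho^{2n}$. Hence $\chi=\infty$.

\textbf{Case 2 ($\sigma>\sigma_c$).} The operator $r-A+\sigma_c(1-V_\omega)$ is nonnegative. So \eqref{eq:energy} and Lemma \ref{lem:flip} give
\[
\chi_N\ge(\sigma-\sigma_c)\langle h_N,(1-V_\omega)h_N\rangle\ge\frac{\sigma-\sigma_c}{C_1}\|h_N\|^2\ge\frac{\sigma-\sigma_c}{C_1}\chi_N^2 .
\]
Hence $\chi<\infty$.

\textbf{Case 3 ($\sigma=\sigma_c$).} Case 1 and Lemma \ref{lem:open} force $\chi=\infty$. By Lemma \ref{lem:flip}, the functions $h_N/\chi_N$ are bounded in $\lH$. Let $f$ be a weak limit point. Then $f\ge0$ and $\langle f,\one\rangle=1$. Since $(\lambda-H)h_N\le1$ and $\chi_N\to\infty$, we have $Hf\ge\lambda f$ pointwise. Thus $\langle f,Hf\rangle\ge\lambda\|f\|^2$. As $\rho=\lambda$, it follows that $Hf=\rho f$.
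\end{proof}

Together with Lemma \ref{lem:eigen}, this proves part 1) of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Jensen's inequality, $\zeta_{p,\sigma}(\ell)\ge\zeta_{p,\sigma}(1)^\ell$. So \eqref{eq:skeleton} diverges when $d\,\zeta_{p,\sigma}(1)\ge r$, that is, when $\sigma(1-pd/r)\le d-r$. This is the lower bound.

For the upper bound, write a real $f\in\lH$ as $c\one+f_0$ with $f_0\perp\one$. Then
\[
\langle f,(\lambda-H)f\rangle=E_1+E_2-(d-r)c^2,
\]
where $E_1=\langle f_0,(r-A)f_0\rangle$ and $E_2=\sigma\langle f,(1-V_\omega)f\rangle$ are nonnegative. Let $v(x)=\omega_x-p$. Since $\langle v,A^nv\rangle=p(1-p)A^n(o,o)$, we have $\langle v,(z-A)^{-1}v\rangle\le p(1-p)g$ for $z>r$. By Cauchy--Schwarz, letting $z\downarrow r$,
\[
(1-p)|c|=\bigl|\langle v,f_0\rangle+\E[(1-\omega_o)f(o)]\bigr|\le\sqrt{p(1-p)gE_1}+\sqrt{(1-p)E_2/\sigma}.
\]
Hence $(1-p)c^2\le(pg+1/\sigma)(E_1+E_2)$. So $H\le\lambda$ as soon as $(d-r)(pg+1/\sigma)\le1-p$, which is the upper bound.
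\end{proof}

\section{Non-existence of the URW}

We first prove part 2) of Theorem \ref{thm:main}. Let $G$ be nonamenable and $\sigma>\sigma_c$, and assume for a contradiction that the URW exists a.s. By Proposition \ref{prop:chi}, $\chi<\infty$. So $\sum_n\lambda^{-n}W_n(x)<\infty$ a.s., and Lemmas \ref{lem:open} and \ref{lem:ratio} apply.

\subsection{An eigenfunction and its response to removing loops}

\begin{lemma}\label{lem:F}
There is an invariant measurable function $F(\omega,x)>0$ with $\log F\in\lH$ such that a.s.
\[
\frac{F(y)}{F(x)}=\lim_n\frac{W_n(y)}{W_n(x)},\qquad HF=\lambda F .
\]
Moreover $\E F(o)^\beta<\infty$ for some $\beta>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, every $f\in\one^\perp$ satisfies
\[
(d-r)\|f\|^2\le\tfrac12\,\E\sum_{y\sim o}(f(y)-f(o))^2 .
\]
Let $f_n=\log W_n-\E\log W_n(o)$. The differences $f_n(y)-f_n(o)$ converge a.s.\ and are bounded by $\log D$. So $(f_n)$ is Cauchy in $\lH$. Let $F$ be the exponential of its limit. The two identities follow from Lemma \ref{lem:ratio}.

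For the moment we use the argument of Gromov and Milman \cite{GM}. Let $\tau(t)=\Prob(F(o)>t)$. If $F(x)>Dt$, then $F>t$ at all neighbors of $x$. Hence by \eqref{eq:gap},
\[
d\,\tau(Dt)=\langle\one_{F>Dt},A\one_{F>t}\rangle\le d\,\tau(Dt)\tau(t)+r\sqrt{\tau(Dt)\tau(t)} .
\]
Thus $\tau(Dt)\le\kappa\tau(t)$ for some $\kappa<1$ and all large $t$, and $\tau$ decays polynomially.
\end{proof}

Let $\bU_\omega$ be the law of the URW from $o$. It begins with a given walk $\gamma$ ending at $x$ with probability $a(\gamma)\lambda^{-|\gamma|}F(x)/F(o)$.

We would like to pass to the limit in \eqref{eq:last}. Dominated convergence is not available, since $\lambda^{-n}W_n$ tends to zero. We use weighted sums instead.

\begin{lemma}\label{lem:cavity}
For every finite $S\subseteq V(G)$, almost surely, for all $y$,
\begin{equation}\label{eq:cavity}
F(\omega,y)=F(\omega\setminus S,y)+\sigma\sum_{x\in S\cap\omega}\Gamma_\omega(y,x)F(\omega\setminus S,x).
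\end{equation}
In particular $F$ is increasing under finite changes of $\omega$. Furthermore,
\begin{equation}\label{eq:avoid}
\bU_\omega(\text{no loop in $S$ is ever used})=\frac{F(\omega\setminus S,o)}{F(\omega,o)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a typical $\omega$ and let primes refer to $\omega\setminus S$. We have $H^k(y,x)\le W_{k-j}(y)W_j(x)$ for $j\le k$. So $\limsup_kH^k(y,x)/W_k(y)\le\lambda^{-j}W_j(x)$, which tends to $0$ with $j$. Hence
\begin{equation}\label{eq:small}
H^k(y,x)=o(W_k(o))\qquad(k\to\infty).
\end{equation}

For $\varepsilon>0$ and $M\ge1$ let $w(n)=\min(e^{\varepsilon n},M)$. For a sequence $b=(b_n)$ put
\[
[b]=\sum_n(w(n)-1)\lambda^{-n}b_n .
\]
The number $[W(o)]$ is finite and continuous in $M$, and it vanishes at $M=1$. It tends to infinity with $M$, because $W_{n+1}/W_n\to\lambda$. Choose $M=M(\varepsilon)$ so that $[W(o)]=F(o)$, and let $\varepsilon\to0$.

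For each fixed $n$ we have $w(n)\to1$. Therefore $b_n/W_n(o)\to t$ implies $[b]\to tF(o)$. In particular $[W(y)]\to F(y)$. Since $0\le[W'(o)]\le F(o)$, along a subsequence $[W'(o)]\to sF'(o)$ for some finite $s\ge0$. In the same way it follows that $[W'(y)]\to sF'(y)$ for all $y$.

The weight $w$ is nondecreasing and submultiplicative, so
\[
0\le w(k+m+1)-w(m)\le(w(k+1)-1)\,w(m).
\]
Applying $[\,\cdot\,]$ to \eqref{eq:last}, we obtain
\[
[W(y)]=[W'(y)]+\sigma\sum_{x\in S\cap\omega}\Gamma(y,x)[W'(x)]+\mathcal{E},
\]
where
\[
0\le\mathcal{E}\le\sigma\sum_{x\in S}\Bigl(\sum_k(w(k+1)-1)\lambda^{-k-1}H^k(y,x)\Bigr)\Bigl(\sum_mw(m)\lambda^{-m}W_m(x)\Bigr).
\]
The first factor tends to $0$ by \eqref{eq:small}, and the second stays bounded. Hence
\[
F(y)=s\Bigl(F'(y)+\sigma\sum_{x\in S\cap\omega}\Gamma(y,x)F'(x)\Bigr)\qquad\text{for all }y .
\]
The case $y=o$ shows that $s$ is a measurable function of $\omega$.

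Now let $|y|\to\infty$. The law of $\omega\setminus S$ has a bounded density with respect to $\Prob$, and $\log F$ is a limit of local functions. Hence $F(y)/F'(y)\to1$ in probability, and $\log F'(y)$ is tight. Also $\Gamma(y,x)\to0$ a.s., since $\sum_y\Gamma(y,x)=\sum_n\lambda^{-n-1}W_n(x)<\infty$. So $s=1$ a.s., which is \eqref{eq:cavity}.

Write $\Pi=\sigma V_{S\cap\omega}$. Then \eqref{eq:cavity} reads $F=F'+\Gamma\Pi F'$. Splitting walks at their first loop in $S$ gives $\Gamma=\Gamma'+\Gamma'\Pi\Gamma$. Hence $\Gamma'\Pi F=\Gamma\Pi F'=F-F'$. By the same splitting, the $\bU_\omega$-probability of using a loop in $S$ is $(\Gamma'\Pi F)(o)/F(o)$. This proves \eqref{eq:avoid}.
\end{proof}

\subsection{Gaining a moment}

From now on we abbreviate $F(\omega,o)$ to $F(\omega)$ or $F$.

\begin{lemma}\label{lem:boot}
If $0<\beta\le2$ and $\E F^\beta<\infty$, then $\E F^{1+\beta'}<\infty$ for all $0\le\beta'<\beta$.
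\end{lemma}

\begin{proof}
Let $K\ge2$ and let $R$ be a radius. Constants $C$ below depend on neither. Take $Y$ and $\delta$ from Lemma \ref{lem:open}, and set
\[
L(K)=\E[F;F\le K],\qquad\psi(x)=\sigma\min(g,K^3e^{-\delta|x|}),\qquad b=\min(\beta,1).
\]
A walk from $o$ to $x$ visits more than $|x|$ vertices. So by \eqref{eq:green},
\begin{equation}\label{eq:psi}
Y(\omega)\le K^3\quad\Longrightarrow\quad\sigma\Gamma_\omega(o,x)\le\psi(x)\ \text{ for all }x.
\end{equation}

\textbf{Step 1: the trajectory is thin.} Let $\bR$ be the range of the URW. Stop the walk when it has visited $m$ distinct vertices of $B_k$. Since $F(x)\le D^kF(o)$ on $B_k$, we get
\[
\bU_\omega(|\bR\cap B_k|\ge m)\le\lambda D^kYe^{-\delta m}.
\]
So if $Y\le K^3$, the $L^2(\bU_\omega)$ norm of $|\bR\cap B_k|$ is at most $C(k+\log K)$. With $k_0=\lceil3\delta^{-1}\log K\rceil$ we have
\[
\sum_{x\in\bR}\psi(x)^b\le C\sum_{j\ge0}e^{-b\delta j}|\bR\cap B_{k_0+j}| .
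\]
Therefore, on the event $Y\le K^3$,
\begin{equation}\label{eq:thin}
\int\Bigl(1+\sum_{x\in\bR}\psi(x)^b\Bigr)^2d\bU_\omega\le C\log^2K .
\end{equation}

\textbf{Step 2: size-biasing is planting.} Let $\bT\subseteq\bR$ be the set of vertices of $B_R$ at which the URW uses a loop, and let $\omega_{\rm out}=\omega\setminus B_R$. Fix $T\subseteq B_R$. By \eqref{eq:avoid},
\[
F(\omega)\,\bU_\omega(\bT\subseteq T)=F\bigl((\omega\cap T)\cup\omega_{\rm out}\bigr).
\]
By inclusion--exclusion, $F(\omega)\bU_\omega(\bT=T)$ also depends only on $\omega\cap T$ and $\omega_{\rm out}$. It vanishes unless $T\subseteq\omega$. Hence there is a function $c_T\ge0$ with
\begin{equation}\label{eq:plant}
F(\omega)\,\bU_\omega(\bT=T)=c_T(\omega_{\rm out})\,\one_{T\subseteq\omega}.
\end{equation}

\textbf{Step 3: resampling the outside.} Let $\tilde\omega$ agree with $\omega$ on $B_R$ and be an independent sample outside $B_R$. Put
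\[
Z_T=F(\tilde\omega\setminus T,o)+\sum_{x\in T}\psi(x)F(\tilde\omega\setminus T,x).
\]
By \eqref{eq:cavity} and \eqref{eq:psi}, $F(\tilde\omega)\le Z_T$ whenever $Y(\tilde\omega)\le K^3$. By monotonicity, $\E F(\tilde\omega\setminus T,x)^\beta\le\E F^\beta$. Subadditivity of $t\mapsto t^b$ and Minkowski's inequality in $L^{\beta/b}$, where $1\le\beta/b\le2$, give
\begin{equation}\label{eq:Z}
\Prob(Z_T>K/2)\le(2/K)^\beta\,\E Z_T^\beta\le CK^{-\beta}\Bigl(1+\sum_{x\in T}\psi(x)^b\Bigr)^2 .
\end{equation}

Let $\mathcal{A}=\{F(\omega)\le K,\ Y(\omega)\le K^3\}$ and
\[
I_R=\E\bigl[F(\omega)\one_{\mathcal{A}};\ F(\tilde\omega)>K/2,\ Y(\tilde\omega)\le K^3\bigr].
\]
Summing \eqref{eq:plant} over $T$, we get
\[
I_R\le\sum_{T\subseteq B_R}\E\bigl[c_T(\omega_{\rm out})\one_{T\subseteq\omega}\one_{\mathcal{A}}\one_{Z_T>K/2}\bigr].
\]
In the term indexed by $T$, condition on $\omega\cap T$, $\omega_{\rm out}$ and $\tilde\omega_{\rm out}$. In the remaining variables, those in $B_R\setminus T$, the event $\mathcal{A}$ is decreasing and $Z_T$ is increasing. So they are negatively correlated by Harris' inequality \cite{Harris}. The conditional probability of $\{Z_T>K/2\}$ depends only on $\tilde\omega_{\rm out}$, which is independent of $\omega$. Hence
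\begin{align*}
I_R&\le\sum_T\E\bigl[c_T(\omega_{\rm out})\one_{T\subseteq\omega}\one_{\mathcal{A}}\bigr]\,\Prob(Z_T>K/2)\\
&=\E\Bigl[F\one_{\mathcal{A}}\sum_T\bU_\omega(\bT=T)\,\Prob(Z_T>K/2)\Bigr]\le CK^{-\beta}(\log K)^2L(K),
\end{align*}
where we used \eqref{eq:plant}, \eqref{eq:Z} and \eqref{eq:thin}.

\textbf{Step 4: conclusion.} Since $F$ is a measurable function of $\omega$, we have $F(\tilde\omega)\to F(\omega)$ in probability as $R\to\infty$. Therefore
\[
L(K)-L(K/2)\le\liminf_RI_R+2K\,\Prob(Y>K^3).
\]
The last term is at most $CK^{-2}$, because $Y$ is integrable. So for all large $K$,
\[
L(K)-L(K/2)\le CK^{-\beta}(\log K)^2L(K).
\]
Take $K=2^j$. As $\sum_j2^{-\beta j}j^2<\infty$, the function $L$ is bounded. Then $\E[F;2^{j-1}<F\le2^j]\le C2^{-\beta j}j^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2)]
By Lemma \ref{lem:F}, $\E F^{\beta_0}<\infty$ for some $0<\beta_0\le1$. Apply Lemma \ref{lem:boot} with $\beta=\beta_0$ and then with $\beta=1+\beta_0/2$. This gives $F\in\lH$. Since $HF=\lambda F$,
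\[
0<\langle F,\one\rangle=\langle F,\lambda^{-n}W_n\rangle\le\|F\|\bigl(\lambda^{-2n}\E W_{2n}(o)\bigr)^{1/2}.
\]
The right side tends to $0$ because $\chi<\infty$. This is a contradiction.
\end{proof}

\subsection{Graphs of polynomial growth}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Now $G$ is amenable, hence unimodular, and $\lambda=D$. Suppose that the URW exists a.s. By Lemma \ref{lem:ratio}, the limit $b(x)=\lim_n\log(W_n(x)/W_n(o))$ exists. By \eqref{eq:harnack} it is $(\log D)$-Lipschitz. Let
\[
\varepsilon_n=\max_{y\sim o}\E\bigl|b(y)-\log(W_n(y)/W_n(o))\bigr|,
\]
so that $\varepsilon_n\to0$. Telescoping along a geodesic gives $\E|b(x)|\le n\log D+\varepsilon_n|x|$ for every $n$. Hence $\E|b(x)|=o(|x|)$.

Fix $0<\eta<1$. By polynomial growth, $|B_{2m}|/|B_{\eta m/2}|$ is bounded along an infinite sequence of $m$. For these $m$, the ball $B_m$ is covered by a bounded number of balls of radius $\eta m$ centered in $B_m$. So along this sequence,
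\begin{equation}\label{eq:sublinear}
\E\max_{B_m}b\le\eta m\log D+o(m).
\end{equation}

On the other hand, the URW reaches distance $m$ a.s. Hence $1\le Z_m\exp(\max_{B_m}b)$, where $Z_m$ is the sum of $a(\gamma)D^{-|\gamma|}$ over the walks from $o$ stopped on first reaching distance $m$. Summing out the loops, $Z_m$ is the expectation, over simple random walk $(X_i)$, of the product of $d/(D-\sigma\omega_{X_i})$ over the times $i$ before this hitting time. Each factor is $1$ or $d/D$, and at least $m$ distinct vertices occur. So
\[
\E Z_m\le(p+(1-p)d/D)^m=e^{-cm}
\]
with $c>0$. Jensen's inequality gives $\E\max_{B_m}b\ge cm$. For small $\eta$ this contradicts \eqref{eq:sublinear}.
\end{proof}

\section{Convergence and localization of the MERW}

It remains to prove Theorems \ref{thm:expander} and \ref{thm:rrg}. On a finite graph we take norms with respect to the uniform probability measure. Let $H_n$ be the adjacency operator of $G_n+\sigma V_{\omega_n}$, with top eigenvalue $\rho_n$ and positive unit eigenvector $\varphi_n$. The MERW has kernel $H_n(x,y)\varphi_n(y)/(H_n\varphi_n)(x)$ and stationary density $\varphi_n^2$.

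Let $\nu_n$ and $\nu$ be the spectral measures of $\one$ for $H_n$ and for the limit operator $H$. Their moments are averages of local functions, so $\nu_n\to\nu$ weakly. We shall use the local function
\[
\Phi_j=\Bigl(\frac{H+d}{\rho+d}\Bigr)^j\one ,
\]
which we evaluate on the finite graphs as well as on the limit.

\begin{lemma}\label{lem:approx}
Suppose that the limit has an eigenfunction $F$ as in Lemma \ref{lem:eigen}, and that there are real numbers $a_n$ with
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\|a_n\varphi_n-\Phi_j\|=0 .
\]
Then the MERWs converge to the URW, and vertex sets of vanishing density have vanishing stationary measure.
\end{lemma}

\begin{proof}
By the spectral theorem, $\Phi_j\to\langle F,\one\rangle F$ in $\lH$. Since $\Phi_j$ is local and degrees are bounded, the looped graphs decorated with $a_n\varphi_n$ converge to the limit decorated with $\langle F,\one\rangle F>0$. Near positive functions, the kernel depends continuously on the decoration, and it is unchanged by scaling. This gives the first claim. The second holds because each $\Phi_j$ is bounded and $|a_n|\to\langle F,\one\rangle>0$.
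\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
Since $\rho\le d+\sigma$, we have $\theta<d$. For local $f$, the inequality
\[
\langle f,Af\rangle\le\lambda_2(G_n)\|f-\langle f,\one\rangle\one\|^2+d\langle f,\one\rangle^2
\]
on $G_n$ passes to the limit. So $A\le\theta$ on $\one^\perp\subseteq\lH$. By Lemma \ref{lem:eigen}, the URW exists and $\nu$ has an atom at $\rho$.

Fix $t$ with $\theta+\sigma<t<\rho$. For large $n$ we have $\lambda_2(H_n)\le\lambda_2(G_n)+\sigma<t$. So $\rho_n$ is the only possible atom of $\nu_n$ above $t$, and weak convergence forces $\rho_n\to\rho$. With $a_n=\langle\varphi_n,\one\rangle$, the spectral decomposition of $H_n$ gives
\[
\limsup_n\|a_n\varphi_n-\Phi_j\|\le\Bigl(\frac{t+d}{\rho+d}\Bigr)^j,
\]
and Lemma \ref{lem:approx} applies. The last sentence of the theorem follows from $\rho\ge d+\sigma p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rrg}]
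Let $r=2\sqrt{d-1}$, $\lambda=r+\sigma$ and $k=\lfloor(\log N)^{2/3}\rfloor$. Huang and Yau \cite{HY} proved that for some $c>0$, with probability tending to one, $\lambda_2(G_N)\le r+N^{-c}$. By the usual first moment count, with probability tending to one every ball of radius $k$ contains at most one cycle, and at most $\sqrt N$ of these balls contain a cycle. We fix graphs with these properties.

The pairs $(G_N,\omega_N)$ converge in probability to $T_d$ with i.i.d.\ loops. We may pass to subsequences along which the convergence is almost sure.

\textbf{Case 1 ($\sigma<\sigma_c$).} Apply Theorem \ref{thm:expander} and Lemma \ref{lem:approx}.

\textbf{Case 2 ($\sigma>\sigma_c$).} The set $\omega_N$ contains tree-like balls of any fixed radius, so $\rho_N\ge\lambda-o(1)$. Since $\chi<\infty$, we have $\nu([\lambda,\infty))=0$. Thus $m_N=\langle\varphi_N,\one\rangle$ satisfies $m_N^2=\nu_N(\{\rho_N\})\to0$. The set $\{\varphi_N>m_N^{-1/2}\}$ has density at most $m_N^{3/2}$, and its complement has stationary measure at most $m_N^{1/2}$.

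\textbf{Case 3 ($\sigma=\sigma_c$).} Let $\varepsilon=c_1/\log N$, with $c_1>0$ small. We first show that with probability tending to one,
\begin{equation}\label{eq:finitegap}
\lambda_2(H_N)\le\lambda-\varepsilon/3 .
\end{equation}

We use the following property of rescaled Chebyshev polynomials. For $z$ in a fixed compact subset of $(0,\infty)$, there is a polynomial $P_z$ of degree $k$, with coefficients of size at most $C^k=N^{o(1)}$, such that $P_z(z)=1$, $|P_z|\le1$ on $[-d,z]$, and
\[
|P_z|\le2e^{-c'k\sqrt\varepsilon}=o(\varepsilon)\quad\text{on }[-d,z-\varepsilon/3].
\]

Let $z=r+N^{-c}+\varepsilon$, let $J$ be the projection onto the constants, and let $M=z-A+dJ$. Then $M\ge\varepsilon$. We claim that the diagonal entries of $M^{-1}$ are bounded by a constant depending only on $d$. The polynomial $Q(t)=(1-P_z(t))/(z-t)$ is within $o(1)$ of $1/(z-t)$ on $[-d,z-\varepsilon]$, and $Q(d)=N^{o(1)}$. Hence
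\[
M^{-1}(x,x)=Q(A)(x,x)+o(1).
\]
The entry $Q(A)(x,x)$ depends only on the ball of radius $k$ around $x$. By attaching trees, complete this ball to an infinite $d$-regular graph $X$ with at most one cycle. Then $X$ is $T_d$ or its quotient by one translation. On $T_d$ we have
\[
\sum_nr^{-n-1}A^n(x,y)=g\,(d-1)^{-\mathrm{dist}(x,y)/2}.
\]
Summing over the lifts of $x$ gives $\sum_nr^{-n-1}A_X^n(x,x)\le g\sum_{i\in\mathbb{Z}}(d-1)^{-|i|/2}$. So $\|A_X\|\le r$, and $Q(A_X)(x,x)=(z-A_X)^{-1}(x,x)+o(1)$ is bounded. The claim follows.

Consider the independent centered symmetric matrices
\[
Z_x=\varepsilon\,\frac{p-\omega_x}{1-p}\,M^{-1/2}V_{\{x\}}M^{-1/2}.
\]
By the claim, $\|Z_x\|\le C\varepsilon$ and $\|\sum_x\E Z_x^2\|\le C\varepsilon\|\varepsilon M^{-1}\|\le C\varepsilon$, where $C=C(d,p)$. For such sums, the matrix Bernstein inequality \cite[Theorem 1.4]{Tropp} states that
\[
\Prob\Bigl(\Bigl\|\sum_xZ_x\Bigr\|\ge t\Bigr)\le2N\exp\Bigl(-\frac{t^2/2}{C\varepsilon(1+t/3)}\Bigr).
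\]
For $t=1/2$ and small $c_1$, this tends to $0$. So with probability tending to one,
\[
M-\varepsilon+\frac{\varepsilon}{1-p}(1-V_{\omega_N})\ \ge\ \frac M2\ \ge\ \frac\varepsilon2 .
\]
For large $N$ we have $\varepsilon/(1-p)\le\sigma$. It follows that $H_N\le\lambda+N^{-c}-\varepsilon/2$ as a form on $\one^\perp$, which proves \eqref{eq:finitegap}.

Now let $P=P_\lambda$ and $a_N=P(\rho_N)\langle\varphi_N,\one\rangle$. By \eqref{eq:finitegap},
\[
\|P(H_N)\one-a_N\varphi_N\|\to0 .
\]
On the tree, the spectrum of $H$ lies in $[-d,\lambda]$, where $P$ converges boundedly to the indicator of $\{\lambda\}$. So $P(H)\one\to\langle F,\one\rangle F$ in $\lH$, with $F$ from part 1) of Theorem \ref{thm:main}.

For fixed $j$, the quantity $\|P(H_N)\one-\Phi_j\|^2$ is an average of $N$ terms. Each term has size $N^{o(1)}$ and depends only on a looped ball of radius $k$. Each such ball meets $N^{o(1)}$ others, and all but $\sqrt N$ of them are trees. By Chebyshev's inequality, the average differs from $\|P(H)\one-\Phi_j\|_{\lH}^2$ by $o(1)$ in probability. Hence
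\[
\|a_N\varphi_N-\Phi_j\|\to\|\langle F,\one\rangle F-\Phi_j\|_{\lH}
\]
in probability. The right side tends to $0$ as $j\to\infty$, and Lemma \ref{lem:approx} completes the proof.
\end{proof}

\end{document}
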